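\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\I}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\GG}{\mathfrak G}
\newcommand{\CC}{\mathcal C}
\newcommand{\JJ}{\mathcal J}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Locality of the critical parameters of the frog model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the frog model with death and Poisson initial
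configuration on unimodular transitive graphs of superlinear growth.
We prove that its critical density and its critical lifetime are
continuous under local convergence of the graph. This is the analogue
of Schramm's locality conjecture for an oriented, dependent percolation
model of unbounded range. We also prove that the size of a finite
outbreak has a stretched exponential tail in the whole supercritical
phase.
\end{abstract}

\section{Introduction and results}

In the frog model with death, every site of a graph holds a random
number of sleeping particles, and those at one site are woken up. An
awake particle makes a random number of simple random walk steps, wakes
up the particles at the sites it visits, and is then removed. The
outbreak can go on forever only if the density of particles is above a
critical value. We ask whether this value can be computed, up to a small
error, from a large ball of the graph.

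The model without death appears in Telcs, Wormald~\cite{TW}. Alves
et al.~\cite{AMP} proved that with geometric lifetimes there is a phase
transition on $\mathbb Z^d$, $d\ge2$, and on regular trees. Angel
et al.~\cite{ADHS} began the study of general transitive graphs. For
continuous-time walks with a fixed lifespan they proved that subcritical
outbreaks have exponential tails. They also noted the lack of a
comparison between the model and its finite-range versions, and named
locality as one of the properties for which it would be useful.
M\"onch, Klippel~\cite{MK} proved that, on a fixed graph, the critical
density is a continuous and strictly decreasing function of the
lifespan.

For Bernoulli percolation, locality was conjectured by Schramm,
see~\cite{BNP}. It was proved for graphs of uniform exponential growth
by Hutchcroft~\cite{H20}, for polynomial growth by Contreras
et al.~\cite{CMT}, and in general by Easo, Hutchcroft~\cite{EH}. Site
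percolation is treated in~\cite{TN} and long-range percolation
in~\cite{MAK,Ext}. Diskin et al.~\cite{DERST} found the tail of finite
supercritical clusters on all transitive graphs. In all these models
connection is a symmetric relation. In the frog model it is not, and the
set of sites woken up from~$x$ need not have the same law as the set of
sites from which $x$ is woken up.

We now give the definitions. All graphs are infinite, connected, locally
finite and transitive. We fix a site~$o$ and write $B(x,n)$ for the ball
of radius~$n$ around~$x$. A graph~$G$ has {\it superlinear growth\/} if
$|B(o,n)|/n$ is unbounded. It is {\it unimodular\/} if it satisfies the
mass transport principle: $\sum_yf(o,y)=\sum_yf(y,o)$ for every
$\Aut(G)$-invariant $f\ge0$. All Cayley graphs and all amenable
transitive graphs are unimodular. We denote by $\GG$ the class of
unimodular graphs of superlinear growth.

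\begin{defn}
A sequence $G_k$ {\em converges locally} to~$G$ if, for every~$n$, the
rooted balls of radius~$n$ in $G_k$ and in~$G$ are isomorphic for all
large~$k$.
\end{defn}

In the model $\FM(G,\lambda,\tau)$ the sites hold independent
Poisson$(\lambda)$ numbers of particles. The numbers of steps made by
the particles are independent copies of~$\tau$. We always assume that
$\tau$ has one of the following laws:
\begin{itemize}
\item geometric, $\Pb[\tau=j]=(1-p)p^j$ for $j\ge0$, where $0<p<1$, as
in~\cite{AMP};
\item Poisson with mean $t>0$, which describes continuous-time walks
with lifespan~$t$, as in~\cite{ADHS};
\item any bounded law with $\Pb[\tau\ge1]>0$.
\end{itemize}
We use the percolation description of the model from~\cite{AMP}. Sample
all the trajectories in advance, and draw an arrow from $x$ to every
site visited by a particle from~$x$. The outbreak $\Out(S)$ started from
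a set~$S$ is the set of sites reached from~$S$ along arrows. Put
\[
\theta(G,\lambda,\tau)=\Pb[\,|\Out(o)|=\infty\,],\qquad
\lambda_c(G,\tau)=\inf\{\lambda:\theta(G,\lambda,\tau)>0\}.
\]
The model {\it survives\/} if $\theta>0$. Our results follow, and they
are proved in Section~\ref{proofs}.

\subsection{Locality}

\begin{thm}
\label{local}
If graphs $G_k\in\GG$ converge locally to $G\in\GG$, then
\[
\lim_{k\to\infty}\lambda_c(G_k,\tau)=\lambda_c(G,\tau).
\]
\end{thm}

One can also fix the density and vary the lifetime. For the geometric
and the Poisson law, let $p_c(G,\lambda)$ and $t_c(G,\lambda)$ be the
infima of the values of $p$ and~$t$ for which the model survives. They
are taken to be $1$ and~$\infty$ if there is no such value.

\begin{thm}
\label{localp}
Under the same hypothesis, $p_c(G_k,\lambda)\to p_c(G,\lambda)$ and
$t_c(G_k,\lambda)\to t_c(G,\lambda)$ for every $\lambda>0$.
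\end{thm}

\noindent{\it Remark.} The growth of the graphs $G_k$ is not assumed to
be uniform in~$k$. It must, however, be superlinear: the cylinders
$\mathbb Z\times(\mathbb Z/k\mathbb Z)$ converge to $\mathbb Z^2$, and
on them $\lambda_c=\infty$.

\subsection{Large finite outbreaks}

\begin{thm}
\label{tail}
Let $G\in\GG$ and $\lambda>\lambda_c(G,\tau)$. There is $c>0$ such that
for every finite set~$S$ and every $m\ge1$
\[
\Pb[\,m\le|\Out(S)|<\infty\,]\le\exp(-c\,m^{1/100}).
\]
\end{thm}

In particular, an outbreak started from any $m$ sites dies out with at
most this probability. We have not tried to optimize the exponent.

\subsection{Bounded lifetimes and generalizations}

The theorems above are reduced to bounded lifetimes by the following
comparison, which is uniform in the graph.

\begin{thm}
\label{trunc}
For all $\lambda,\eps>0$ there is $\ell=\ell(\lambda,\eps,\tau)$ such
that on every transitive graph~$G$
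\[
\theta(G,\lambda+\eps,\min\{\tau,\ell\})\ge\theta(G,\lambda,\tau).
\]
\end{thm}

For bounded lifetimes we work with a class of oriented models that is
closed under reversal of all arrows. The main step is
Proposition~\ref{gap}: if small sets are very likely to have large
backward clusters, then at a slightly higher density forward clusters
are very unlikely to stop in a wide range of sizes. To prove it, we
define a distance on the graph from the law of a cluster that does stop.
The balls of this distance play the role of the boxes in a
renormalization argument.

The proof uses unimodularity and the Poisson initial configuration
throughout. We do not know how to remove either assumption.

\section{Proofs}
\label{proofs}

\subsection{Preliminaries}

We need two results from the literature. The first concerns volume
growth; its constant does not depend on the degree.

\begin{lem}[Tessera, Tointon~\cite{TT}]
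\label{growth}
There is an absolute constant $c>0$ such that
$|B(o,n)|\ge c\,n^2|B(o,1)|$ for all $n\ge1$ in every transitive graph
of superlinear growth.
\end{lem}

Indeed, \cite[Proposition~6.4]{TT} with $q=3/2$ gives this inequality
for $n\le R^{1/2}$ whenever $|B(o,R)|\ge R^{3/2}|B(o,1)|$. There are
arbitrarily large such~$R$, because a transitive graph of polynomial
growth has an integer growth degree~\cite{Tr}.

\begin{lem}[Talagrand~\cite{Ta}; see~\cite{CL} for unequal parameters]
\label{tal}
Let $f$ be a function of finitely many independent Bernoulli variables
with parameters in $[q,1-q]$. Let $\nabla_ef$ be the difference between
the values of~$f$ with the $e$-th variable set to~$1$ and to~$0$. Then
\[
\Var f\le C(q)\sum_e\frac{\|\nabla_ef\|_2^2}
{1+\log(\|\nabla_ef\|_2/\|\nabla_ef\|_1)}.
\]
\end{lem}

An {\it arc\/} is a pair $e=(I_e,O_e)$ of nonempty finite sets of sites,
called its input and output. It goes {\it from $A$ to~$A'$} if $I_e$
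meets~$A$ and $O_e$ meets~$A'$.

\begin{defn}
An {\em arc system} of range~$\ell$ is an $\Aut(G)$-invariant set of
arcs with invariant weights $\mu(e)\ge\kappa>0$, such that every set
$I_e\cup O_e$ has diameter at most~$\ell$, and there is an arc from $x$
to~$y$ whenever $x$ and~$y$ are neighbors.
\end{defn}

We put $b=|B(o,\ell)|$, and denote by $\Lambda(A,A')$ the total weight
of the arcs from $A$ to~$A'$. Under $\Pb_\lambda$ the arcs have
independent Poisson$(\lambda\mu(e))$ numbers of {\it open copies}. A
{\it path\/} is a sequence of sites $x_0,\dots,x_j$, $j\ge0$, with an
open copy of an arc from $x_{i-1}$ to $x_i$ for each~$i$. Paths are
{\it disjoint\/} if they share no copy. Let $\Out(S)$ be the set of
endpoints of paths starting in~$S$, and $\In(S)$ the set of starting
points of paths ending in~$S$. We write $\Out_S(o)$ when only arcs with
$O_e\subset S$ may be used, and $\In^W(Y)$ when only arcs with
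$I_e\cap W=\emptyset$ may be used. Exchanging inputs and outputs gives
another arc system, in which $\In$ and $\Out$ are exchanged.

In the frog model the arcs are the pairs $(\{x\},O)$, weighted by the
probability that a particle from~$x$ visits exactly the sites of~$O$. If
$\tau\le\ell$, the arcs of positive weight form an arc system of
range~$\ell$, and $\kappa$ depends only on $\tau$ and the degree. We use
the same notation when $\tau$ is unbounded.

The next lemma follows the method of Duminil-Copin, Tassion~\cite{DT},
which was adapted to frogs in~\cite{ADHS}. For finite $S\ni o$ let
$\psi_\lambda(S)=\lambda\,\E_\lambda\Lambda(\Out_S(o),S^c)$.

\begin{lem}
\label{sharp}
Consider an arc system on a graph in~$\GG$.
\begin{itemize}
\item[(a)] If $\psi_\lambda(S)<1/b$ for some~$S$, then
$\E_\lambda|\Out(o)|<\infty$.
\item[(b)] If $\psi_\lambda(S)\ge1/b$ for all~$S$, then
$\Pb_{\lambda'}[|\Out(o)|=\infty]>0$ for all $\lambda'>\lambda$.
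\item[(c)] If $\Pb_\lambda[|\Out(o)|=\infty]>0$, then
$\Pb_{\lambda'}[|\In(o)|=\infty]>0$ for all $\lambda'>\lambda$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Explore $\Out_S(o)$, reveal the open arcs from it to~$S^c$, and call
all their output sites children of~$o$. Treat each child in the same
way, with an image of~$S$ under an automorphism, ignoring the arcs
already revealed. This exhausts $\Out(o)$. It is dominated by a
branching process with mean offspring $b\psi_\lambda(S)<1$, in which
each individual accounts for at most $|S|$ sites.

(b) Let $Z$ be the complement of a ball around~$o$ and
$f(u)=\Pb_u[o\in\In(Z)]$. Given $\In(Z)=S^c$ with $o\in S$, the arcs
with $O_e\subset S$ keep their law and $\Out(o)=\Out_S(o)$. So, by
Russo's formula, for $u\ge\lambda$
\[
f'(u)=\E_u\big[\I_{\{o\notin\In(Z)\}}\Lambda(\Out(o),\In(Z))\big]
\ge\frac{1-f(u)}{bu}.
\]
Integrate and let the ball grow.

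(c) By mass transport,
$\E_\lambda|\In(o)|=\E_\lambda|\Out(o)|=\infty$. Apply (a) and~(b) to
the reversed system.
\end{proof}

For a finite set $W$ and a set $Y$ disjoint from it, define
\[
\varphi_\lambda(W,Y)=\E_\lambda\Lambda(W,\In^W(Y)).
\]
This is increasing in $\lambda$ and in~$Y$. The following inequality is
an oriented version of the estimates on touching clusters
in~\cite{H23} and~\cite[Section~2]{DERST}.

\begin{lem}
\label{touch}
Let $S$ be finite, $\CC=\Out(S)$ and $\lambda'\ge\lambda+\eps$. For
every set~$Y$,
\[
\E_{\lambda'}\big[\I_{\{|\CC|<\infty,\ \CC\cap Y=\emptyset\}}
\,e^{\eps\varphi_\lambda(\CC,Y)}\big]\le1.
\]
This holds for arc systems and for the frog model with any~$\tau$.
\end{lem}

\begin{proof}
We may increase $\eps$ so that $\lambda'=\lambda+\eps$. Write the
configuration as a sum of independent configurations $\omega$
and~$\zeta$ with densities $\lambda$ and~$\eps$, and let $D$ be the set
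$\In(Y)$ in~$\omega$. The event $\{\CC=W\}$ depends only on the arcs
whose input meets~$W$. If $W\cap Y=\emptyset$, then on this event
$D=\In^W(Y)$. By Jensen's inequality, the expectation is at most
$\E[\I_{\{|\CC|<\infty,\,\CC\cap Y=\emptyset\}}e^{\eps\Lambda(\CC,D)}]$.

Let $U$ be the set reached from~$S$ in $\omega+\zeta$ by arcs whose
output avoids~$D$. If $\CC\cap Y=\emptyset$, then $\CC=U$ and $\zeta$
has no open arc from $U$ to~$D$. Given $\omega$ and~$U$, the last event
has probability $e^{-\eps\Lambda(U,D)}$.
\end{proof}

We bound $\varphi$ from below with the help of three independent
configurations $\omega_1,\omega_2,\omega_3$. A {\it route\/} is a path
in~$\omega_3$, followed by a path in~$\omega_2$, followed by a path
in~$\omega_1$. Let $R(W,Y)$ be the largest number of routes from $W$
to~$Y$ no two of which share an open copy.

\begin{lem}
\label{routes}
If the three densities are at most~$\lambda$, and $0<\eps\le\lambda$,
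then
\[
\E R(W,Y)\le6\lambda^3\eps^{-2}\varphi_{\lambda+2\eps}(W,Y).
\]
\end{lem}

\begin{proof}
We may assume that all three densities equal~$\lambda$. Put $D_0=Y$, and
let $D_i$ be the set $\In^W(D_{i-1})$ in~$\omega_i$. On each route take
the last arc whose input meets~$W$. If it belongs to~$\omega_i$, then it
goes from $W$ to~$D_i$. The arcs whose input meets~$W$ are independent
of $D_1\subset D_2\subset D_3$, so
$\E R(W,Y)\le3\lambda\,\E\Lambda(W,D_3)$. It remains to apply, with
$u=\lambda$ and then with $u=\lambda+\eps$, the inequality
\begin{equation}
\label{glue}
\E_u\,\varphi_u(W,\In^W(Y))\le\frac u\eps\,\varphi_{u+\eps}(W,Y),
\qquad u\ge\eps.
\end{equation}

To prove~(\ref{glue}), delete the arcs whose input meets~$W$. Let $D$ be
the set $\In(Y)$ at density~$u$, and couple the densities $u$ and
$u+\eps$ monotonically. It is enough to show that, given~$D$, a fixed
output set~$O$ is joined to~$Y$ at density $u+\eps$ with at least
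$\eps/u$ times the probability that it is joined to~$D$ in an
independent configuration of density~$u$. This is trivial if $O$
meets~$D$. Otherwise let $U$ be the set reached from~$O$ at density~$u$
by arcs whose output avoids~$D$; these arcs keep their law given~$D$.
The first probability is at least $\E[1-e^{-\eps\Lambda(U,D)}\mid D]$,
and the second equals $\E[1-e^{-u\Lambda(U,D)}\mid D]$. The claim
follows by concavity.
\end{proof}

Finally, we recall an argument of Aizenman et al.~\cite{ACCFR}. Removing
each open copy with probability $\eps/(\lambda+\eps)$ turns
$\Pb_{\lambda+\eps}$ into $\Pb_\lambda$. By Menger's theorem, for paths
from one given set to another, disjoint from it,
\begin{equation}
\label{menger}
\Pb_{\lambda+\eps}[\text{fewer than $j$ disjoint paths}]
\le(1+\lambda/\eps)^j\,\Pb_\lambda[\text{no path}].
\end{equation}

\subsection{Truncation of the lifetime}

\begin{proof}[Proof of Theorem~\ref{trunc}]
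There is nothing to prove for bounded~$\tau$. Put
$\lambda'=\lambda+\eps$, and write $\Lambda$ and $\Lambda_\ell$ for the
weights in the original and in the truncated model. We first find~$\ell$
such that, for every finite $S\ni o$, the set $U=\Out_S(o)$ of the
original model at density~$\lambda$ satisfies
\begin{equation}
\label{mean}
\lambda\,\E\Lambda(U,S^c)\le\lambda'\,\E\Lambda_\ell(U,S^c).
\end{equation}
Let $Q$ be the transition matrix of the walk restricted to~$S$. Let $g$
be the row vector $g(x)=\Pb[x\in U]$, and let $w(x)$ be the probability
of leaving~$S$ from~$x$ in one step. Then
\[
\E\Lambda(U,S^c)=\sum_{j\ge0}\Pb[\tau>j]\,gQ^jw,
\]
and $\E\Lambda_\ell(U,S^c)$ is the same sum over $j<\ell$. We claim that
\begin{equation}
\label{super}
\lambda\sum_{j\ge0}\Pb[\tau=j]\,gQ^j\le(1+\lambda)g.
\end{equation}
The event $\{x\in U\}$ is independent of the particles at~$x$. So the
left side, evaluated at~$z$, is the mean number of particles that start
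in~$U$, stay in~$S$ and end at~$z$. Explore $U$ one site at a time. Once
such a particle is found, we know that $z\in U$. The conditional mean
number of further ones is at most~$\lambda$, because the total number of
particles ending at~$z$ is Poisson$(\lambda)$. This
proves~(\ref{super}).

Below, $C$ depends only on $\lambda$ and~$\tau$. For the Poisson law,
(\ref{super}) gives $gQ^j\le C^jg$. For the geometric law it gives
$g\sum_jp^jQ^j\le Cg$, and applying this twice we get
$\sum_j(j+1)p^jgQ^j\le C^2g$. In both cases
\[
\sum_{j\ge\ell}\Pb[\tau>j]\,gQ^jw\le\frac\eps\lambda\,\Pb[\tau>0]\,gw
\]
for some $\ell$ not depending on $G$ or~$S$, and (\ref{mean}) follows.

Now let $Z$ be the complement of a ball around~$o$. Let $D=\In(Z)$ in
the truncated model at density~$\lambda'$, and let $\CC=\Out(o)$ in an
independent copy of the original model at density~$\lambda$. Consider
\[
\xi=\I_{\{\CC\cap D=\emptyset\}}\exp(\lambda'\Lambda_\ell(\CC,D)).
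\]
A fixed set $W\subset Z^c$ avoids~$D$ exactly when there is no open arc
from $W$ to $\In^W(Z)$, and then $D=\In^W(Z)$. Hence
$\E[\xi\mid\CC]=\I_{\{\CC\cap Z=\emptyset\}}$. Similarly, for $S\ni o$,
the set $\CC$ avoids $S^c$ exactly when there is no open arc from $U$
to~$S^c$, and then $\CC=U$. By~(\ref{mean}) and Jensen's inequality,
\[
\E[\xi\mid D=S^c]
=\E\exp\big(\lambda'\Lambda_\ell(U,S^c)-\lambda\Lambda(U,S^c)\big)\ge1.
\]
Thus $\Pb[o\notin D]\le\E\xi=\Pb[\CC\cap Z=\emptyset]$. Let the ball
grow.
\end{proof}

\subsection{Clusters of intermediate size}

\begin{prop}
\label{gap}
Given $\ell,b,\kappa$, $\alpha>0$ and $0<\lambda_-<\lambda_+$, there is
$T_0$ such that the following holds for every arc system with parameters
$\ell,b,\kappa$ on a graph in~$\GG$. Let
$\lambda\in[\lambda_-,\lambda_+]$, $T\ge T_0$ and $L=\log T$. Let
$n\ge b$ be an integer, and let
\[
(nT)^{20}\le m\le N,\qquad m\le M\le NT/n.
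\]
Suppose that
\begin{gather}
\Pb_\lambda[\,|\In(o)|\ge n\,]\ge\alpha,\label{H1}\\
\Pb_\lambda[\,|\In(A)|<N\,]\le e^{-L^{11}}
\quad\text{for all $A\subset B(o,\ell n)$ with $|A|=n$.}\label{H2}
\end{gather}
Then for every finite~$S$ and every $\lambda'\ge\lambda+4/L$,
\[
\Pb_{\lambda'}[\,m\le|\Out(S)|\le M\,]\le2(\log M)\,e^{-\sqrt T}.
\]
\end{prop}

\begin{proof}
Positive constants $c,C$ depend only on the same parameters as~$T_0$,
and $T$ is taken large in terms of them. Put $\eps=1/L$ and
$k=\lceil L^5\rceil$. We shall construct a random set~$Y$ that a cluster
of the given size can avoid at a small cost, and for which $\varphi$ is
large. Lemma~\ref{touch} will then give the result.

\medskip\noindent{\it Step 1: a distance defined by the cluster.}
Explore $\In(y)$ at density~$\lambda$ in breadth-first order, breaking
ties uniformly at random, and stop when $n$ sites have been found. Call
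the resulting set~$K_y$. A {\it seed\/} at~$y$ is a random set $A_y$
with the law of~$K_y$ conditioned on $|K_y|=n$. By~(\ref{H1}), this
condition has probability at least~$\alpha$. For finite~$W$ let
\[
F_W(y)=\Pb[A_y\cap W\ne\emptyset],\qquad\|F_W\|=\sum_yF_W(y).
\]
By mass transport, $|W|\le\|F_W\|\le n|W|$. So the sets with
$m\le|W|\le M$ fall into at most $2\log M$ classes, in each of which
$\|F_W\|$ varies by a factor of at most~$2$. Fix a class. Let $\pi>0$ be
the $\Pb_{\lambda'}$-probability that $\Out(S)$ belongs to it, and let
$\nu$ be the law of $\Out(S)$ given this event. We must show that
$\pi\le e^{-\sqrt T}$.

Let $dg$ be the Haar measure on $\Aut(G)$ that gives mass~$1$ to the
stabilizer of~$o$. By unimodularity it is invariant under inversion and
under left and right translations. For a function~$f$ of a finite set,
write
\[
\av f=\iint f(gW)\,dg\,\nu(dW).
\]
This average is invariant under automorphisms. We drop the index~$W$
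from~$F$. The number $v=\av{F(y)}=\int\|F_W\|\,\nu(dW)$ satisfies
$m\le v\le nM$, and $\|F_W\|\le2v$ throughout our class. Define
\[
d(x,y)=\frac{\av{(1-F(x))F(y)}}v=1-\frac{\av{F(x)F(y)}}v,\qquad
X(u)=\{y:d(o,y)\le u\}.
\]
The function $d$ is invariant and symmetric. It satisfies the triangle
inequality, since $(1-f_1)f_3\le(1-f_1)f_2+(1-f_2)f_3$ for
$f_i\in[0,1]$. It need not vanish on the diagonal, but $d(o,o)\le d(x,y)$
by the Cauchy--Schwarz inequality. Also
$\sum_y(1-d(o,y))=\av{F(o)\|F\|}/v\le2v$, so $|X(1/2)|\le4v$.

Put $c_0=\min\{\alpha/2,1-e^{-\kappa\lambda_-}\}$. Let $r_0$ be the
largest number such that
\begin{equation}
\label{r0}
\Pb\big[\max_{z\in K_o}d(o,z)\ge r_0\big]\ge c_0,
\end{equation}
and set
\[
r=\max\{r_0,1/T\},\qquad a=3(\ell+4)kr.
\]
If there is an arc from $z$ to~$o$, then $\Pb[z\in K_o]\ge c_0$, because
$n\ge b$. Hence $d(z,o)\le r$. In particular $d(o,o)\le r$, and
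\begin{equation}
\label{near}
d(x,y)\le\ell r\qquad\text{whenever }\dist(x,y)\le\ell.
\end{equation}
For $u\ge r$, let $G^u$ be the graph in which distinct sites $x,y$ are
neighbors if $d(x,y)\le u$. It is transitive and contains~$G$. If
$u\le1/2$, it is locally finite and its ball of radius
$\lfloor1/(2u)\rfloor$ lies in $X(1/2)$. Lemma~\ref{growth} gives
\begin{equation}
\label{volume}
|X(u)|\le Cu^2v\qquad\text{for }r\le u\le1/2.
\end{equation}

\medskip\noindent{\it Step 2: trials.}
By an {\it exploration\/} we mean an algorithm that reveals arcs one
after another, in a configuration of its own. It comes with a finite
{\it explored set}, and it reveals only arcs whose output meets this
set. Thus two explorations whose explored sets are at graph distance
greater than~$\ell$ reveal no common arc.

A {\it trial\/} at~$o$ consists of a seed~$A$ at~$o$, followed by
finitely many explorations of types $1$, $2$ and~$3$, in this order.
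They use independent configurations of densities $\lambda+\eps$,
$\lambda$ and~$\lambda$, respectively. The {\it trace\/} of the trial is
the union of its explored sets. The trial also assigns to each finite
set~$W$ an integer {\it score\/} $\Xi(W)\ge0$. Whenever $\Xi(W)>0$, we
require that $A\cap W=\emptyset$, that explorations of the same type
reveal no common arc, and that the revealed arcs contain $\Xi(W)$
disjoint routes from $W$ to~$A$. Here type~$i$ plays the role
of~$\omega_i$. A trial at~$x$ is the image of a trial at~$o$ under a
uniformly chosen automorphism taking $o$ to~$x$.

In the next two steps we construct two kinds of trial, both satisfying
\begin{equation}
\label{score}
\av{\E\,\Xi}\ge c\,kav.
\end{equation}
We write $\sigma=\I_{\{A\cap W\ne\emptyset\}}$, and note that for
large~$T$
\begin{equation}
\label{small}
2e^{-L^{11}}(1+\lambda/\eps)^{k^2}\le0.1.
\end{equation}

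\medskip\noindent{\it Step 3: if $|X(a)|<N$, there is a trial
satisfying~(\ref{score}) whose trace lies in $X(a)$.}
Call a seed at~$y$ {\it narrow\/} if $d(y,z)\le r$ for all its
sites~$z$. By the maximality of~$r_0$, the set $K_y$ has $n$ sites and
is narrow with probability at least $\alpha/2$, and a seed is narrow
with probability at least~$1/2$.

If $A$ is not narrow, the trial stops with score~$0$. Otherwise reveal
all arcs whose output meets $X(a)$; this is the exploration of type~$1$.
By (\ref{H2}), (\ref{menger}) and~(\ref{small}), with probability at
least $0.9$ these arcs contain $k$ disjoint paths from $X(a)^c$ to~$A$.
If they do not, the score is again~$0$.

Put $\rho=(\ell+4)r$, so that $a=3k\rho$. Along a path, $d(o,\cdot)$
changes by at most~$r$ at each step. So the $j$-th path contains a site
$y_j$ with
\[
(k+j)\rho<d(o,y_j)\le(k+j)\rho+r,\qquad j=1,\dots,k.
\]
Run the explorations $K_{y_j}$, as type~$3$. Abandon one as soon as it
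is about to add a site~$z$ with $d(y_j,z)>r$. Their explored sets lie in
$X(a)$, and by~(\ref{near}) they are at graph distance greater
than~$\ell$ from each other. Let $\Xi(W)$ be $1-\sigma$ times the number
of them that reach $n$ sites and meet~$W$.

Let $F^*(y)$ be the probability that a seed at~$y$ meets~$W$, given that
it is narrow. Then $1-F^*\le2(1-F)$, so $F-F^*\le F(1-F^*)\le2F(1-F)$.
Consequently
\[
(1-\sigma)F^*(y)\ge(1-F(o))F(y)-\sigma(1-F(o))-2F(y)(1-F(y)).
\]
We have $d(o,y_j)\ge a/3$ and $\E\av{\sigma(1-F(o))}=v\,d(o,o)\le vr$.
The sites $y_j$ are defined with probability at least $0.45$. Therefore
\[
\av{\E\,\Xi}\ge\frac\alpha2\,kv\,(0.15\,a-3r)\ge c\,kav.
\]

\medskip\noindent{\it Step 4: if $r=r_0$, there is a trial
satisfying~(\ref{score}) whose trace has at most $(nT)^7$ sites.}
Mark the sites independently with probability $h=(nT)^{-6}$. If each
mark is kept with probability~$1/2$, then at density~$\lambda$ the set
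$\In(A)$ contains no kept mark with probability at most
$e^{-L^{11}}+e^{-hN/2}\le2e^{-L^{11}}$. Apply the argument
for~(\ref{menger}), treating marks as well as open copies as elements of
capacity~$1$. By~(\ref{small}), at density $\lambda+\eps$ there are,
with probability at least $0.9$, $k^2$ disjoint paths to~$A$ from
distinct marked sites.

The exploration of type~$1$ looks for these paths by the Ford--Fulkerson
algorithm. Each of the $k^2$ augmenting paths is sought backwards
from~$A$ in the residual network, one site at a time. When a site is met
for the first time in the whole procedure, we reveal its mark and the
arcs whose output contains it. A search stops at the first marked site
not used before. Thus the $j$-th search, if it succeeds, meets exactly
one new marked site~$y_j$, and the mean total number of sites met is at
most $k^2/h$. We abandon the trial if more than $10k^2/h$ sites are
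needed, or if a search fails. Given~$A$, with probability at least $0.8$
we obtain disjoint paths from $y_1,\dots,y_{k^2}$ to~$A$.

Attach to each site~$y$ an independent copy $K'_y$ of~$K_y$, and to each
$z\in K'_y$ an independent copy $K''_{y,z}$ of~$K_z$. The union
$\Delta_y$ of these sets has at most $n^2$ sites. Say that there is a
{\it collision\/} if $\dist(\Delta_{y_i},\Delta_{y_j})\le\ell$ for some
$i<j$. At the moment when $y_i$ is found, each site not yet met is
marked with probability~$h$. By mass transport,
$\sum_y\Pb[z\in\Delta_y]\le n^2$ for each~$z$. Hence
\begin{equation}
\label{collision}
\Pb[\text{collision}]\le k^2hb\,n^4.
\end{equation}

Let $z_j$ be a site of $K'_{y_j}$ that maximizes
\[
\delta(z)=\av{(1-\sigma)F(z)}+\av{\sigma(1-F(z))}.
\]
The explorations of types $2$ and~$3$ are $K'_{y_j}$ and
$K''_{y_j,z_j}$. The trace has at most $10k^2/h+2k^2n\le(nT)^7$ sites.
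The score is~$0$ if the trial was abandoned or there is a collision.
Otherwise it is $1-\sigma$ times the number of~$j$ for which
$K''_{y_j,z_j}$ has $n$ sites and meets~$W$.

Considering the cases $\sigma=0$ and $\sigma=1$ separately, we see that
$\delta(y)+\delta(z)\ge2v\,d(y,z)$. So by~(\ref{r0}), given $A$
and~$y_j$, we have $\delta(z_j)\ge vr$ with probability at least~$c_0$.
In that case
\[
\av{(1-\sigma)F(z_j)}=\tfrac12\big(\delta(z_j)+v-\av\sigma\big)
\ge\tfrac12\big(vr+v-\av\sigma\big)^+.
\]
Since $\E\av\sigma=v$, the mean of the right side over~$A$ is at least
$vr/2$. If collisions were ignored, we would thus get
$\av{\E\,\Xi}\ge0.4\,\alpha c_0k^2vr$. Every set~$K$ of $n$ sites
satisfies $\av{\I_{\{K\cap W\ne\emptyset\}}}\le nv$. So,
by~(\ref{collision}), collisions subtract at most
$k^4hb\,n^5v\le k^4bT^{-6}v$. As $r\ge1/T$ and $kr=a/(3\ell+12)$, we
obtain~(\ref{score}).

\medskip\noindent{\it Step 5: placing the trials.}
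Let $J=\lfloor1/(6a)\rfloor+1$, so that $J\le T$. We choose a kind of
trial, an intensity~$s$, and sites $x_1,\dots,x_J$ with
$d(x_i,x_{i+1})\le6a$. There are two cases.

Suppose first that $r=1/T$ or $|X(3a)|\le(nT)^{16}$. Put
$s=1/(2J|X(3a)|)$. If $r=1/T$, then (\ref{volume}) gives
\[
|X(3a)|\le Ca^2v\le Ck^2T^{-2}nM<N,\qquad
sv\ge\frac c{Ja^2}\ge\frac{cT}k.
\]
If $|X(3a)|\le(nT)^{16}$, then again $|X(3a)|<N$, and
$sv\ge m/(2T(nT)^{16})\ge T$. We use the trial of Step~3. For
$x_1,\dots,x_J$ we take every second site of a geodesic in the infinite,
locally finite graph~$G^{3a}$. Then $d(x_i,x_j)>3a$ for $i\ne j$.

In the remaining case $r=r_0$ and $|X(3a)|>(nT)^{16}$. We use the trial
of Step~4 and put $s=(nT)^{-16}$. We choose $x_1,\dots,x_J$
independently and uniformly from a fixed subset of $X(3a)$ of size
$\lceil(nT)^{16}\rceil$. In both cases
\begin{equation}
\label{sv}
sv\ge\sqrt T.
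\end{equation}

A {\it pattern\/} is the sequence $x_1,\dots,x_J$ together with
independent seeds at these sites; denote its law by~$\chi$. Let $\Pi$ be
a Poisson process of pairs $(g,\text{pattern})$ with intensity
$s\,dg\otimes\chi$. We identify such a pair with the image of the
pattern under~$g$, and complete each seed independently to a trial. The
mean number of trials at a given site is $sJ$.

Call a trial {\it isolated\/} if no other trace is within graph
distance~$\ell$ of its trace. Given the position and the outcome of one
trial, the other patterns still form a copy of~$\Pi$, by Mecke's
formula. The trial is then isolated with probability at least~$1/2$.
Indeed, in the first case trials at $x$ and~$x'$ can interfere only if
$d(x,x')\le2a+\ell r\le3a$. This never happens within one pattern, and
other patterns contribute on average $sJ|X(3a)|=1/2$ such trials. In the
second case, mass transport bounds the mean number of interfering
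trials, from the same pattern and from others, by
$2J(nT)^{-16}\cdot b(nT)^7\cdot(nT)^7\le1/2$.

Condition on the positions and the seeds, and run the trials one after
another. Define $\omega_i$ by giving each arc the value found by the
first exploration of type~$i$ that reveals it, and an independent value
if there is none. Each value is independent of the past when it is
revealed. So $\omega_1,\omega_2,\omega_3$ are independent configurations
of densities $\lambda+\eps,\lambda,\lambda$, independent of the seeds.
The routes counted by the scores of the isolated trials are present in
these configurations, and they are all disjoint.

Let $Y_W$ be the union of the seeds of~$\Pi$ that avoid~$W$.
By~(\ref{score}) and the inequality $Ja\ge1/6$,
\[
\int\E R(W,Y_W)\,\nu(dW)\ge\tfrac12sJ\av{\E\,\Xi}\ge c\,ksv.
\]
Lemma~\ref{routes}, with $\lambda+\eps$ in place of~$\lambda$, now gives
\begin{equation}
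\label{energy}
\int\eps\,\E\varphi_{\lambda+3\eps}(W,Y_W)\,\nu(dW)
\ge c\,\eps^3ksv\ge cL^2sv.
\end{equation}

\medskip\noindent{\it Step 6: removing the dependence on $W$.}
For $\JJ\subset\{1,\dots,J\}$, let $f(\JJ)$ be the number of $i<J$ such
that exactly one of $i,i+1$ belongs to~$\JJ$. Give $\JJ$ the weight
$J^{-f(\JJ)}$. The total weight is $2(1+1/J)^{J-1}\le6$. Consider a
Poisson process of triples $(g,\text{pattern},\JJ)$ whose intensity is
$s\,dg\otimes\chi$ times this weight. Let $Y$ be the union, over all
triples, of the seeds with index in~$\JJ$. The law of~$Y$ does not
depend on~$W$. Integrating Lemma~\ref{touch} over~$Y$, we get
\begin{equation}
\label{Z}
\pi\int Z(W)\,\nu(dW)\le1,\qquad
Z(W)=\E\big[\I_{\{W\cap Y=\emptyset\}}
e^{\eps\varphi_{\lambda+3\eps}(W,Y)}\big].
\end{equation}

Fix $W$. For a placed pattern, let $\JJ_W$ be the set of indices of its
seeds that avoid~$W$. Call the pattern {\it touched\/} if
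$\JJ_W\ne\{1,\dots,J\}$. Change the intensity on touched patterns only,
by giving weight~$1$ to $\JJ_W$ and weight~$0$ to all other sets. Under
the new law, $Y$ avoids~$W$. Moreover, $\JJ_W$ now has weight~$1$ for
every pattern, touched or not, so $Y$ contains a set distributed
as~$Y_W$.

The relative entropy of a Poisson process of intensity $q\cdot\eta$ with
respect to one of intensity~$\eta$ is $\int(q\log q-q+1)\,d\eta$. Hence
the relative entropy of the new law with respect to the old one is at
most
\[
H(W)=s\iint\big(6\cdot\I_{\{\text{touched}\}}+f(\JJ_W)\log J\big)
\,dg\,d\chi.
\]
Now integrate over~$\nu$. Each pair of consecutive seeds contributes at
most $2v\cdot6a$ to the integral of $f(\JJ_W)$, which is therefore at
most~$2v$. In a touched pattern, either the first seed meets~$W$, or
some seed avoids~$W$ and the next one meets it. So the touched patterns
have total mass at most $v+6a(J-1)v\le2v$. Thus
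$\int H\,d\nu\le(12+2L)sv$.

By Jensen's inequality under the new law,
\[
\log Z(W)\ge\eps\,\E\varphi_{\lambda+3\eps}(W,Y_W)-H(W).
\]
Together with (\ref{energy}) and~(\ref{sv}), this gives
\[
\int\log Z\,d\nu\ge(cL^2-2L-12)\,sv\ge\sqrt T.
\]
By~(\ref{Z}) and Jensen's inequality once more, $\pi\le e^{-\sqrt T}$.
\end{proof}

\subsection{The tail of finite outbreaks}

\begin{lem}
\label{arctail}
Consider an arc system on a graph in~$\GG$ with
$\Pb_\lambda[|\Out(o)|=\infty]>0$, and let $\lambda'>\lambda$. Then for
all large~$m$ and all finite~$S$,
\[
\Pb_{\lambda'}[\,m\le|\Out(S)|<\infty\,]\le\exp(-m^{1/100}).
\]
The same holds for $\In(S)$.
\end{lem}

\begin{proof}
Fix $\lambda<\lambda_0<\lambda_1<\lambda_2<\lambda_3<\lambda_4=\lambda'$.
By Lemma~\ref{sharp}(c), at density~$\lambda_0$ each of $\Out(o)$ and
$\In(o)$ is infinite with probability at least some $\alpha>0$.
Everything below is done in both directions.

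We begin with a weak bound. Let $f_x$ be the indicator of
$|\Out(x)|=\infty$. Work at a density $u\in(\lambda_0,\lambda_1)$ at
which the increasing function $u\mapsto\E_uf_o$ has a finite derivative.
The indicators that the arcs are open are independent, and their
parameters take finitely many values in $(0,1)$. Since
\[
\E_{u+\eta}f_o-\E_uf_o\ge
\E_u\Big[(1-f_o)\Big(1-e^{-\eta\sum_e\mu(e)\nabla_ef_o}\Big)\Big],
\]
Fatou's lemma gives $\sum_e\E\nabla_ef_o\le C$. By mass transport,
$\sum_x\E\nabla_ef_x\le bC$ for every arc~$e$.

Take a set~$A$ of $n\ge2$ sites. Let $f$ be the conditional expectation
of $n^{-1}\sum_{x\in A}f_x$ given any finite set of arcs. Then
$0\le\nabla_ef\le1$, and the numbers $\beta_e=\|\nabla_ef\|_1$ satisfy
$\beta_e\le C/n$ and $\sum_e\beta_e\le C$. If
$\|\nabla_ef\|_2\le n^{1/4}\beta_e$, the $e$-th term in Lemma~\ref{tal}
is at most $Cn^{-1/2}\beta_e$. Otherwise it is at most
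$4\beta_e/\log n$. So $\Var f\le C/\log n$. Letting the finite set of
arcs grow, we obtain from Chebyshev's inequality
\begin{equation}
\label{weak}
\Pb_{\lambda_1}[\,|\Out(A)|<\infty\,]\le C/\log n.
\end{equation}

We now improve this three times. Suppose that at density~$\lambda_i$,
for all large~$n$ and all sets~$A$ of $n$ sites, each of $\In(A)$ and
$\Out(A)$ is finite with probability at most $e^{-g_i(n)}$, where
$g_i(n)\to\infty$. For large~$m$, apply Proposition~\ref{gap} with
\[
n=\lfloor m^{1/40}\rfloor,\quad
T=\min\{m^{1/40},\exp(g_i(n)^{1/11})\},\quad M=m^2,\quad N=m^3.
\]
It gives
\[
\Pb_{\lambda_{i+1}}[\,m\le|\Out(S)|\le m^2\,]\le4(\log m)e^{-\sqrt T}.
\]
Summing over $m,m^2,m^4,\dots$, we get a bound on
$\Pb_{\lambda_{i+1}}[m\le|\Out(S)|<\infty]$.

By~(\ref{weak}) we can take $g_1(n)=\frac12\log\log n$. Then
$T\ge(\log\log m)^{100}$, so we can take $g_2(n)=(\log\log n)^{22}$. In
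the second round $T\ge(\log m)^{100}$, so we can take
$g_3(n)=(\log n)^{22}$. In the third round $T=m^{1/40}$, and the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tail}]
Take $u\in(\lambda_c,\lambda)$ and put $\eps=\lambda-u$. By
Theorem~\ref{trunc}, some truncated model survives at a density
below~$u$. By Lemma~\ref{arctail} and monotonicity in the lifetime,
\[
q(W):=\Pb_u[\,|\Out(W)|<\infty\,]\le\exp(-|W|^{1/100})
\]
for all large finite~$W$. As $q(W)\le1-\theta(G,u,\tau)$ for all
nonempty~$W$, we have $q(W)\le\exp(-c|W|^{1/100})$ for all of them. If
$W\cap Y=\emptyset$, then
\[
\Pb_u[\Out(W)\cap Y=\emptyset]=\E_ue^{-u\Lambda(W,\In^W(Y))}
\ge e^{-u\varphi_u(W,Y)}.
\]
Apply Lemma~\ref{touch} with $Y$ the complement of a ball, and let the
ball grow. By Fatou's lemma, $\CC=\Out(S)$ satisfies
$\E_\lambda[\I_{\{|\CC|<\infty\}}q(\CC)^{-\eps/u}]\le1$. The theorem
follows from Markov's inequality.
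\end{proof}

\subsection{Convergence of the critical parameters}

\begin{proof}[Proof of Theorem~\ref{local}]
First let $\lambda+\eps<\lambda_c(G,\tau)$, and take $\ell$ from
Theorem~\ref{trunc}. By Lemma~\ref{sharp}(b), the truncated model on~$G$
has a finite set~$S$ with $\psi_{\lambda+\eps}(S)<1/b$. This condition
involves only a ball, so it holds on $G_k$ for large~$k$. By
Lemma~\ref{sharp}(a) and Theorem~\ref{trunc},
$\theta(G_k,\lambda,\tau)=0$. Hence
$\liminf\lambda_c(G_k,\tau)\ge\lambda_c(G,\tau)$.

Now let $\lambda>\lambda_c(G,\tau)$ and $\eps>0$, and again take $\ell$
from Theorem~\ref{trunc}. We show that the truncated model survives on
$G_k$ at density $\lambda+3\eps$ for all large~$k$. This gives the
opposite inequality. Each statement below is made for both $\In$
and~$\Out$.

Put $\lambda_0=\lambda+2\eps$. By Lemma~\ref{sharp}(c), on~$G$ we have
$\Pb_{\lambda_0}[|\In(o)|=\infty]\ge2\alpha$ for some $\alpha>0$. Let
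$N_0$ be large, depending only on $G$, $\tau$, $\lambda$ and~$\eps$, and
define
\[
N_{j+1}=N_j^{1.01},\qquad\gamma_j=\exp(-N_j^{1/100}),\qquad
\lambda_{j+1}=\lambda_j+\frac{120}{\log N_j}.
\]
For large~$N_0$ we have $\lambda_j\le\lambda+3\eps$ and
$\sum_{i\ge j}\gamma_i\le2\gamma_j\le\alpha$ for all~$j$. Take $k$ so
large that the balls of radius $10\ell N_0$ in $G_k$ and~$G$ are
isomorphic. The parameters $\ell,b,\kappa$ are then the same on the two
graphs. Lemma~\ref{arctail} on~$G$ implies that on~$G_k$
\begin{equation}
\label{start}
\Pb_{\lambda_0}[|\In(o)|\ge N_0]\ge2\alpha,\qquad
\Pb_{\lambda_0}[|\In(A)|<N_0]\le\exp(-|A|^{1/100})
\end{equation}
for all $A\subset B(o,\ell N_0)$ with $|A|\ge N_0^{1/100}$.

From now on we work on~$G_k$. We prove by induction on~$j$ that for all
finite~$S$
\begin{equation}
\label{induction}
\Pb_{\lambda_{j+1}}[\,N_j\le|\Out(S)|<N_{j+1}\,]\le\gamma_j.
\end{equation}
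Assume this for all indices below~$j$. The monotone coupling of the
densities gives, for $i\le j$,
\begin{equation}
\label{chain}
\Pb_{\lambda_j}[|\In(S)|<N_j]\le\Pb_{\lambda_i}[|\In(S)|<N_i]+2\gamma_i.
\end{equation}
We apply Proposition~\ref{gap} at density~$\lambda_j$, with
\[
n=\lceil N_j^{1/100}\rceil,\quad T=N_j^{1/30},\quad m=N=N_j,\quad
M=N_{j+1}.
\]
For large~$N_0$ we have $(nT)^{20}\le m$ and $M\le NT/n$.
Condition~(\ref{H1}) follows from (\ref{start}) and from~(\ref{chain})
with $i=0$.

To check~(\ref{H2}), let $A\subset B(o,\ell n)$ have $n$ sites. If
$n<N_0$, use (\ref{start}) and (\ref{chain}) with $i=0$. Otherwise use
(\ref{chain}) with the index $i<j$ for which $N_i\le n<N_{i+1}$; the
first term on its right side is then zero. In both cases
\[
\Pb_{\lambda_j}[|\In(A)|<N_j]\le3\exp(-n^{1/101})
\le\exp(-(\log T)^{11}).
\]
Since $\lambda_{j+1}=\lambda_j+4/\log T$, the proposition bounds the
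left side of~(\ref{induction}) by
$2(\log N_{j+1})\exp(-N_j^{1/60})\le\gamma_j$. This completes the
induction.

By (\ref{start}) and~(\ref{chain}),
$\Pb_{\lambda+3\eps}[|\Out(o)|\ge N_j]\ge\alpha$ for every~$j$. So the
model survives on~$G_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{localp}]
Write $\tau_p$ for the geometric lifetime. Let $p<p'$ and $\rho=p'/p>1$.
Then $\FM(\cdot,\lambda,\tau_{p'})$ dominates
$\FM(\cdot,\rho\lambda,\tau_p)$, cf.~\cite{MK}. Indeed, the particles
that make at least one step have the same density in both models, and
their lifetimes are stochastically larger in the first.

If $p_c(G,\lambda)<p<p'$, then
$\lambda_c(G,\tau_p)\le\lambda<\rho\lambda$. By Theorem~\ref{local},
$\FM(G_k,\rho\lambda,\tau_p)$ survives for large~$k$, and so
$p_c(G_k,\lambda)\le p'$. If $p<p'<p_c(G,\lambda)$, then
$\lambda<\rho\lambda\le\lambda_c(G,\tau_p)$. By Theorem~\ref{local},
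$\FM(G_k,\lambda,\tau_p)$ dies out for large~$k$, and so
$p_c(G_k,\lambda)\ge p$. This proves the first assertion. For Poisson
lifetimes with means $t<t'$ the same argument applies with
$\rho=(1-e^{-t'})/(1-e^{-t})$.
\end{proof}

\end{document}
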